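\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\PP}{\mathbb P}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\restate}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}

\begin{document}

\title{On the rational points of pencils of twists of superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a pencil of twists of a superelliptic curve with at least nine branch points, over a sufficiently large number field. Under a bound on the number of bad fibres, we prove that on almost every fibre each rational point is the specialization of a section. This determines the rational points of almost all twists that have a nontrivial point, and applies to Thue equations and Fermat surfaces.
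\end{abstract}

\maketitle

\section{Introduction}

Faltings \cite{Fal} proved that a curve of genus at least two has only finitely many points over a number field. Caporaso, Harris and Mazur \cite{CHM} showed that the Bombieri--Lang conjecture would bound their number in terms of the genus and the field. Mazur had asked for a bound that may also depend on the Mordell--Weil rank. Such a bound was found by Silverman \cite{Sil} for the twists of a fixed curve, and by Dimitrov, Gao and Habegger \cite{DGH} in general. Chang \cite{Cha} combined Silverman's bound with a descent to obtain, for a class of superelliptic curves, infinitely many twists with boundedly many points.

One would like to know exactly which points a typical twist has. Granville \cite{Gra} conjectured that very few quadratic twists of a hyperelliptic curve have a rational point other than a Weierstrass point. Barcau and \c Turca\c s \cite{BT} have recently proved that these twists have density zero. This says nothing about the twists that do have such a point. They are the fibres of the pencil $f(t)y^2=f(x)$, and one asks whether they have points besides the obvious ones.

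More generally, one expects Hilbert's irreducibility theorem to extend to pencils of curves of genus at least two: on almost every fibre, all rational points should come from sections. Questions of this kind go back to \cite{DLS}; see \cite{GHMS} for a geometric analogue. There are two difficulties. The height of an unexpected point is not bounded. Moreover, descent through a fixed finite cover cannot exclude a second point in the same class as a section. In this paper, we prove the expected statement, unconditionally, for a large class of pencils of twists.

\begin{definition}\label{def:setup}
Let $\ell$ be a prime number. Let
$$F=\prod_{a=1}^n M_a^{f_a},\qquad G=\prod_{i=1}^k L_i^{g_i}$$
be nonconstant binary forms over $\overline{\mathbb Q}$ whose degrees are divisible by $\ell$. Here the $M_a$ are pairwise non-proportional linear forms, as are the $L_i$, and the exponents are prime to $\ell$. Let $C$ be the smooth projective curve $y^\ell=F(x_0,x_1)$.

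Let $K$ be a number field of degree $d$ over which the linear forms are defined. For $t=(u:v)\in\PP^1(K)$ with $G(u,v)\ne0$, let $C_t/K$ be the twist
$$G(u,v)\,y^\ell=F(x_0,x_1).$$
A point of $C_t$ is \emph{trivial} if $y=0$. A \emph{section} is a $K(t)$-point of the generic fibre.

Fix a $\mathbb Z$-basis of $\cO_K$ whose first element is $1$. Let $B(X)$ be the set of elements of $\cO_K$ whose coordinates are at most $X$ in absolute value. A property holds for \emph{almost all} $t$ if it fails for $o(X^{2d})$ pairs $(u,v)\in B(X)^2$. It then holds for $100\%$ of the points of $\PP^1(K)$ ordered by height. We say that $K$ is \emph{sufficiently large} if it contains a certain number field depending only on $\ell$, $F$ and $G$, which is specified in \ref{def:K} and \ref{def:Pi}.
\end{definition}

\restate{Theorem \ref{main}}{Suppose that $n\ge9$ and $k\le\max(n,2^{n/2-5})$, and let $K$ be sufficiently large. Then for almost all $t$, every point of $C_t(K)$ is the specialization of a section.}

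The case $G=F$ concerns all the twists that have a nontrivial point.

\restate{Corollary \ref{cor:twist}}{Suppose that $n\ge9$ and $G=F$, and let $K$ be sufficiently large. Let $Z$ be the centralizer of $\mu_\ell$ in $\mathrm{Aut}_K(C)$. Then for almost all $t$, the nontrivial points of $C_t(K)$ form one $Z$-orbit, and $\#C_t(K)=n+\#Z$.}

This applies to every hyperelliptic curve of genus at least $4$. The theorem also applies to Thue equations.

\restate{Corollary \ref{cor:thue}}{Let $F$ and $G$ be binary forms of degree $n\ge9$ with nonzero discriminants, and let $K$ be sufficiently large. Then for almost all $(u,v)$, each solution $(x_0,x_1)\in K^2$ of $F(x_0,x_1)=G(u,v)$ gives a point that lies on a line of the surface $F=G$ in $\PP^3$.}

For example, for almost all $(u,v)$, the only solutions of $x_0^n+x_1^n=u^n+v^n$ in $K$ are those with $\{x_0^n,x_1^n\}=\{u^n,v^n\}$. For solutions in $\mathbb Z$, statements of this type are known; see \cite{HB02}. They rest on counting points of bounded height, which is not possible here. The surfaces in Corollary \ref{cor:thue} are simply connected and of general type, so the Bombieri--Lang conjecture predicts that their rational points are not Zariski dense. The corollary shows that the points off the lines, whatever their height, lie in a set of fibres of density zero.

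The theorem falls short of the full expectation. We do not treat $K=\mathbb Q$, nor $n\le8$, nor arbitrary $k$, and we obtain no rate of convergence.

Here is an outline of the proof. A point of $C_t(K)$ assigns a branch point of $C$ to each prime dividing $G(u,v)$, and this imposes power residue conditions at those primes. This first descent is the one used in \cite{BS} and \cite{BT}, and the appeal to Faltings' theorem when many branch points receive no prime is also in \cite{BT}. In a pencil the conditions do have solutions, namely those coming from $K(t)$. Proposition \ref{key1} says that suitably overdetermined conditions have no other solutions. It is modelled on \cite{HB94} and \cite{CSS}, but the primes now divide many linear forms in only two variables, and we need the higher order Fourier analysis of \cite{Len} and \cite{LSS}.

The remaining classes cannot be excluded, so we continue the descent through the whole pro-$\ell$ fundamental group. Inertia at the bad primes has order $\ell$ and commutes with Frobenius. Together with Lemma \ref{lem:functional}, this makes every step of the descent overdetermined. In the limit we obtain a homomorphism of fundamental groups, which comes from a morphism of curves by Mochizuki's theorem \cite{Moc}. This is Proposition \ref{key2}.

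\subsection*{Notation}
\begin{definition}\label{def:K}
After linear changes of variables and an extension of the field, we may assume that $M_a=x_0-e_ax_1$ and $L_i=u-\theta_iv$, with $e_a,\theta_i\in\cO_K$. We require that $K$ contain $\mu_{\ell^2}$, and that all nonzero differences $e_a-e_b$ and $\theta_i-\theta_j$ be $\ell$-th powers in $K$.

Let $S$ be a finite set of primes of $K$ such that $\cO_S$ is a principal ideal domain in which $\ell$ and these differences are units. The letter $q$ always denotes a prime outside $S$, and $\pi_q$ is a fixed generator of $q\cO_S$. We write $\cG_K$ for the absolute Galois group, and $\cG_S$ for its largest quotient unramified outside $S$. We identify $K^*/K^{*\ell}$ with $\mathrm{Hom}(\cG_K,\Fl)$; the $S$-units then give the characters of $\cG_S$. The \emph{support} of $\delta\in K^*$ is the set of $q$ with $\ell\nmid\mathrm{ord}_q\delta$.
\end{definition}

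\section{The Pro-$\ell$ Fundamental Group}

\begin{definition}\label{def:Pi}
Let $\cA\subset\{1,\dots,n\}$ have $r\ge4$ elements. Consider the orbifold over $\cO_S$ obtained from $\PP^1$ by extracting $\ell$-th roots along the disjoint sections $e_a$ for $a\in\cA$. Let $\Pi$ be its geometrically pro-$\ell$ fundamental group. By \cite[XIII]{SGA}, this is an extension of $\cG_S$ by the pro-$\ell$ group
$$\Gamma=\Big\langle\,\gamma_a\ (a\in\cA)\ \Big|\ \gamma_a^\ell=1,\ \prod\gamma_a=1\Big\rangle.$$
The decomposition group $D_a$ of $e_a$ is a central extension of $\cG_S$ by $\langle\gamma_a\rangle$. Let $\mathfrak I$ be the augmentation ideal of $\Fl[[\Gamma]]$, and put
$$\Gamma_m=\Gamma\cap(1+\mathfrak I^m),\qquad V_m=\Gamma_m/\Gamma_{m+1}\subset\mathfrak I^m/\mathfrak I^{m+1}.$$
We use the following properties.
\begin{itemize}
\item[(P1)] The Kummer characters of the functions $M_a/M_b$ identify $\Pi/\Gamma_2$ with $\cG_S\times\Fl^{r-1}$. Thus $\Pi$ acts trivially on $V_1$, and hence on every $V_m$.
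\item[(P2)] Let $x\in\PP^1(K)$ be distinct from the $e_a$, with coordinates coprime in $\cO_S$. It gives a homomorphism $\varphi:\cG_K\to\Pi$ over $\cG_S$. If $q$ is in the support of $M_a(x)$, then, up to conjugation, $\varphi$ maps the decomposition group at $q$ into $D_a$, and the inertia group onto $\langle\gamma_a\rangle$. At all other $q$, it is unramified. This is Abhyankar's lemma.
\item[(P3)] $\Pi$ acts on the finite group $\Gamma/\Gamma_3$ by inner automorphisms.
\end{itemize}
Property (P3) is our last requirement on $K$. It holds after a finite extension, because the outer Galois action on $\Gamma/\Gamma_3$ has finite image.

The same construction applies to any set of at least four of the $\theta_i$, and (P1) and (P2) hold for it.
\end{definition}

Let $A=\Fl\langle\xi_a:a\in\cA\rangle/(\xi_a^\ell,\sum\xi_a)$, an associative algebra graded by $\deg\xi_a=1$. Algebras of this kind are studied in \cite{EE}. We give direct proofs of what we need.

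\begin{lemma}\label{lem:algebra}
Let $E\subset\cA$ with $\#E\le r-3$, and let $W$ be the right module $A/\sum_{c\in E}\xi_cA$. Let $m\ge1$.
\begin{enumerate}
\item Any $r-2$ of the subspaces $W_m\xi_a$ of $W_{m+1}$ are linearly independent.
\item If $w\in W_m$ and $w\xi_a=0$, then $w\in W\xi_a^{\ell-1}$.
\item If $w\in W_m$ and $w\xi_a^{\ell-1}=0$, then $w\in W\xi_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $W$ as the quotient of the free algebra by a right ideal $\mathfrak r$. The space $\mathfrak r_{m+1}$ is spanned by the $\mathfrak r_m\xi_a$ and by left multiples of the relations of $A$. Comparing last letters, we see that for $w_a\in W_m$,
\begin{equation}\label{eq:relation}
\sum w_a\xi_a=0\iff\text{there is $w\in W_m$ with }w_a\in w+W\xi_a^{\ell-1}\text{ for all }a.
\end{equation}
Suppose that $W\xi_b\cap W\xi_c$ vanishes in degree $m$ for all $b\ne c$. This is true for $m=1$, since at least three generators lie outside $E$. If two of the $w_a$ in (\ref{eq:relation}) are zero, then $w=0$. Hence $w_a\in W\xi_a^{\ell-1}$ and $w_a\xi_a=0$ for all $a$. This proves (1) and (2) for $m$. Since $r\ge4$, it also gives our supposition for $m+1$, so (1) and (2) follow by induction.

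If $w\xi_a^j=0$ with $1\le j<\ell$, then (2) gives $(w-w'\xi_a^{\ell-j})\xi_a^{j-1}=0$ for some $w'$. Induction on $j$ proves (3).
\end{proof}

The next proof is the usual argument for a strongly free relation; see \cite{Ani} and \cite{Lab}.

\begin{lemma}\label{lem:graded}
The graded algebra $\bigoplus\mathfrak I^m/\mathfrak I^{m+1}$ is $A$, where $\xi_a$ is the class of $\gamma_a-1$.
\end{lemma}
\begin{proof}
Take $E=\emptyset$ in Lemma \ref{lem:algebra}. By (2), $A$ is free over $\Fl[\xi_a]/(\xi_a^\ell)$. So if $H(z)$ is the Hilbert series of $A$, that of $A\xi_a$ is $pH$, where $p=1-(1+z+\dots+z^{\ell-1})^{-1}$. The proof of that lemma shows that
$$0\to A_m\to\bigoplus_aA_m\xi_a\to A_{m+1}\to0$$
is exact. Hence $1/H=1-rp+z$. The algebra $\tilde A=\Fl\langle\xi_a\rangle/(\xi_a^\ell)$ therefore has Hilbert series $1/(1-rp)=H/(1-zH)$.

Put $\varsigma=\sum\xi_a$, and lift a homogeneous basis of $A$ to $\tilde A$. The products $b_0\varsigma b_1\cdots\varsigma b_j$, where the $b_i$ are such lifts, span $\tilde A$. By the identity of Hilbert series, they form a basis. Now $\tilde A$ is the graded algebra of the completed group algebra of the free pro-$\ell$ product of the $\langle\gamma_a\rangle$. Lifting the $b_i$ and replacing $\varsigma$ by $\prod\gamma_a-1$, we obtain a topological basis of this group algebra. The products with $j\ge1$ span the closed ideal generated by $\prod\gamma_a-1$, and the lemma follows.
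\end{proof}

For $c\in\cA$, put
$$Y_c=\Big\{z\in A_m:\ \sum_{j=0}^{\ell-1}\xi_c^j\,z\,\xi_c^{\ell-1-j}=0\Big\}.$$
This space contains every $z\in A_m$ that commutes with $\xi_c$.

\begin{lemma}\label{lem:functional}
Fix distinct $l,l'\in\cA$. Let $m\ge2$, and let $z\in A_m$ be nonzero. There are $a,b\in\cA$ and a linear form $\lambda$ on $A_m$ such that $\lambda(z)\ne0$, and $\lambda(Y_c)=0$ for all $c\notin\{a,b,l,l'\}$.
\end{lemma}
\begin{proof}
By the mirror image of Lemma \ref{lem:algebra}(1), the spaces $\xi_cA_{m-1}$ with $c\ne l,l'$ are independent. Hence there is $a\ne l,l'$ such that $z$ is nonzero in $W=A/\sum_{c\ne a,l,l'}\xi_cA$. Applying Lemma \ref{lem:algebra}(1) to $W$, we find $b$ such that $z$ is nonzero in $W_m/\sum_{c\ne b,l,l'}W_{m-1}\xi_c$. Let $\lambda$ be a form on this quotient with $\lambda(z)\ne0$.

If $c\notin\{a,b,l,l'\}$ and $z'\in Y_c$, then $z'\xi_c^{\ell-1}=0$ in $W$. By Lemma \ref{lem:algebra}(3), $z'\in W\xi_c$, so $\lambda(z')=0$.
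\end{proof}

\begin{theorem}[{Mochizuki \cite[Theorems A and C]{Moc}}]\label{mochizuki}
Let $C_1$ and $C_2$ be smooth projective geometrically connected curves of genus at least two over $K$, with geometrically pro-$\ell$ fundamental groups $\Pi_1$ and $\Pi_2$. Consider homomorphisms to $\Pi_2$ over $\cG_K$, up to conjugation by the geometric fundamental group. Every open homomorphism $\Pi_1\to\Pi_2$ is induced by a unique nonconstant $K$-morphism $C_1\to C_2$. Distinct points of $C_2(K)$ give distinct homomorphisms $\cG_K\to\Pi_2$.
\end{theorem}

\section{Two Key Propositions}

\begin{definition}
Given $(u,v)\in\cO_K^2$, we write $L_i$ also for $L_i(u,v)$, and we identify $t$ with $u/v$. Let $T_i$ be the set of primes $q$ dividing $L_i$. Put $T_I=\bigcup_{i\in I}T_i$ and $T=T_1\cup\dots\cup T_k$. An element of $K^*/K^{*\ell}$ is \emph{generic} if it is the class of an $S$-unit times $\prod L_i^{m_i}$ with $\sum m_i\equiv0\bmod\ell$.

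We say that $\delta\in K^*$ is \emph{admissible at $i$} if there is an $S$-unit $\epsilon_i$ such that
$$\delta\in\epsilon_i\,(t-\theta_i)^{\mathbb Z}\,K_q^{*\ell}\qquad\text{for all }q\in T_i.$$
The pair $(u,v)$ is \emph{typical} if $vL_1\cdots L_k\neq0$ and the following hold.
\begin{itemize}
\item[(T1)] In $\cO_S$, the elements $u$ and $v$ are coprime and each $L_i$ is squarefree. In particular, the $T_i$ are disjoint.
\item[(T2)] $\#T_i\le1.01\,\#T_j$ for all $i,j$. For each $i$, no nonzero character $\cG_S\to\Fl$ vanishes on the Frobenius elements of all $q\in T_i$.
\item[(T3)] If $\delta$ is supported on at most $0.49\,\#T$ primes of $T$ and is admissible at every $i$, then $\delta$ is generic.
\item[(T4)] If $\delta$ is supported on $T_I$ and is admissible at more than $\#I$ indices, then $\delta$ is generic.
\end{itemize}
\end{definition}

\begin{proposition}\label{key1}
For every $\varepsilon>0$, the set $S$ can be chosen so that the pairs which are not typical have upper density less than $\varepsilon$.
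\end{proposition}

This is proved in Section \ref{sec:symbols}.

\begin{definition}\label{def:types}
Let $(u,v)$ be typical, and let $x\in\PP^1(K)$ be the image of a nontrivial point of $C_t(K)$. Choose coordinates of $x$ that are coprime in $\cO_S$, and write $M_a$ for $M_a(x)$. These elements are pairwise coprime, and $\prod M_a^{f_a}\equiv\prod L_i^{g_i}$ modulo $\ell$-th powers. So the supports $U_a$ of the $M_a$ form a partition of $T$, possibly with empty parts.

\emph{Each $M_a/M_b$ is admissible at every $i$.} Indeed, let $q\in T_i\cap U_c$. If $a,b\ne c$, then $M_a/M_b\equiv(e_c-e_a)/(e_c-e_b)\bmod q$, so $M_a/M_b$ is an $\ell$-th power in $K_q$. Likewise, $L_j/v$ is an $\ell$-th power in $K_q$ for $j\ne i$. Since $\ell$ divides the degrees of $F$ and $G$, it follows that $(M_c/M_b)^{f_c}\in(t-\theta_i)^{g_i}K_q^{*\ell}$ for $b\neq c$.
\end{definition}

\begin{proposition}\label{key2}
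In the situation of \ref{def:types}, let $\cA$ be a set of at least nine indices. Suppose that $M_a/M_b$ is generic for all $a,b\in\cA$, and that $U_a=T_{I_a}$ with $I_a\neq\emptyset$ for all $a\in\cA$. Put $\cJ=\bigcup_{a\in\cA}I_a$. Suppose also that there are distinct $l,l'\in\cA$ such that
\begin{equation}\label{eq:balance}
\#(I_a\cup I_b\cup I_l\cup I_{l'})<\tfrac12\#\cJ\qquad\text{for all }a,b\in\cA.
\end{equation}
Then $x=\rho(t)$, where $\rho$ lies in a finite subset of $K(t)$ that is independent of $(u,v)$ and $x$.
\end{proposition}
\begin{proof}
Let $\Pi$ be the group attached to $\cA$. Let $\Pi'$, $\Gamma'$, $\gamma_i'$ and $D_i'$ be the objects attached to the points $\theta_i$ for $i\in\cJ$. The points $x$ and $t$ give homomorphisms
$$\varphi:\cG_K\to\Pi,\qquad\psi:\cG_K\to\Pi'.$$
Both are unramified outside $S\cup T_\cJ$. The image of $\psi$ maps onto $\cG_S$ and contains a conjugate of every $\gamma_i'$, so $\psi$ is surjective. For $q\in T_i$ with $i\in\cJ$, we can therefore choose a decomposition group $\cG_q$ with $\psi(\cG_q)\subset D_i'$, and an inertia element $\tau_q\in\cG_q$ with $\psi(\tau_q)=\gamma_i'$. By (P2), $\varphi(\tau_q)$ has order $\ell$ and is central in $\varphi(\cG_q)$.

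We prove by induction that there are homomorphisms $s_m:\Pi'\to\Pi/\Gamma_m$ with $\varphi\equiv s_m\psi\bmod\Gamma_m$. A generic character supported on $T_\cJ$ factors through $\psi$. Hence $s_2$ exists, by (P1). Suppose that $s_m$ exists for some $m\ge2$.

\smallskip\noindent\emph{Step 1: $s_m$ lifts to $\Pi/\Gamma_{m+1}$.}
Let $\tilde\Pi$ be the pullback of $\Pi/\Gamma_{m+1}$ along $s_m$. It is a central extension of $\Pi'$ by $V_m$, and $(\psi,\varphi)$ maps $\cG_K$ to $\tilde\Pi$. The images of the $\tau_q$ show that one lift of $\gamma_i'$, and hence every lift, has order $\ell$. We may choose lifts whose product is $1$. Thus the preimage of $\Gamma'$ is a direct product $\Gamma'\times V_m$.

Conjugation by $\sigma\in\tilde\Pi$ has the form $(\gamma,z)\mapsto(\sigma\gamma\sigma^{-1},z+c(\sigma,\gamma))$. By (P1), $c$ is a homomorphism $\cG_S\to\mathrm{Hom}(\Gamma',V_m)$. For $q\in T_i$, the image of $\cG_q$ in $\tilde\Pi$ commutes with that of $\tau_q$, so $c(\mathrm{Frob}_q,\gamma_i')=0$. By (T2), $c=0$.

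Hence $\Gamma'\times0$ is normal in $\tilde\Pi$. The quotient is a central extension of $\cG_S$ by $V_m$, and it receives a homomorphism from $\cG_K$ over $\cG_S$. Twisting by characters of the $\pi_q$, we can make this homomorphism unramified outside $S$. So the extension splits, and $s_m$ has a lift $s':\Pi'\to\Pi/\Gamma_{m+1}$. We have
$$\varphi\equiv\delta\cdot s'\psi\bmod\Gamma_{m+1}$$
for a homomorphism $\delta:\cG_K\to V_m$ that is unramified outside $S\cup T_\cJ$.

\smallskip\noindent\emph{Step 2: the local conditions on $\delta$.}
By Lemma \ref{lem:graded}, $V_m\subset A_m$. Let $a,b\in\cA$, and let $\lambda$ be a linear form on $A_m$ that kills $Y_c$ for all $c\notin\{a,b,l,l'\}$. Put $I=I_a\cup I_b\cup I_l\cup I_{l'}$ and $J=\cJ\setminus I$. Fix $i\in J$, say $i\in I_c$. We claim that there is a character $\chi_i:D_i'\to\Fl$ such that
\begin{equation}\label{eq:local}
\lambda\delta=\chi_i\psi\quad\text{on }\cG_q,\text{ for all }q\in T_i.
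\end{equation}

Fix $q_0\in T_i$, and put $\gamma=\varphi(\tau_{q_0})$. Its class in $V_1$ is $\alpha\xi_c$ with $\alpha\in\Fl^*$. For $q\in T_i$, we have $\varphi(\tau_q)=z_q\gamma$ with $z_q\in\Gamma_m$. Let $\bar z_q$ be the class of $z_q$ in $V_m$. Both $(z_q\gamma-1)^\ell$ and $(\gamma-1)^\ell$ vanish. Since $m\ge2$, the term of degree $m+\ell-1$ in their difference is $\alpha^{\ell-1}\sum_j\xi_c^j\bar z_q\xi_c^{\ell-1-j}$. Thus $\bar z_q\in Y_c$, and $\lambda(\bar z_q)=0$.

For $\sigma\in D_i'$, let $\kappa(\sigma)$ be the commutator in $\Pi/\Gamma_{m+2}$ of a lift of $s'(\sigma)$ with $\gamma$. We have $\gamma\equiv\delta(\tau_{q_0})s'(\gamma_i')\bmod\Gamma_{m+1}$, and $\gamma_i'$ is central in $D_i'$. So $\kappa$ takes values in the central subgroup $V_{m+1}$, and is a homomorphism.

Now let $\sigma\in\cG_q$. By (P3), conjugation by $\varphi(\sigma)$ on $\Fl[[\Gamma]]$ agrees, up to an operator that raises degrees by two, with conjugation by an element of $\Gamma$. Let $y\in A_1$ be the class of this element. Since $\varphi(\sigma)$ commutes with $\varphi(\tau_q)$, we have $[y,\xi_c]=0$. Lemma \ref{lem:algebra}(2), with $E=\{c\}$, gives $y=\beta\xi_c$ for some $\beta\in\Fl$. The same commutation relation, read modulo $\Gamma_{m+2}$, says that
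$$[y,\bar z_q]+[\delta(\sigma),\alpha\xi_c]+\kappa(\psi\sigma)=0.$$
That is,
$$[\xi_c,\ \alpha\delta(\sigma)-\beta\bar z_q]=\kappa(\psi\sigma).$$
The form $\lambda$ kills the elements of $A_m$ that commute with $\xi_c$. So there is a form $\lambda'$ on $A_{m+1}$ with $\lambda'([\xi_c,z])=\lambda(z)$ for all $z\in A_m$. Then (\ref{eq:local}) holds with $\chi_i=\alpha^{-1}\lambda'\kappa$.

\smallskip\noindent\emph{Step 3: $\delta$ factors through $\psi$.}
Fix $i_0\in I$. The character $\chi_i$ is the sum of a character of $\cG_S$ and a multiple, say by $m_i$, of the Kummer character of $L_i/L_{i_0}$. View $\lambda\delta$ in $K^*/K^{*\ell}$, and divide it by the generic element $\prod_{j\in J}(L_j/L_{i_0})^{m_j}$. For $q\in T_i$ and $j\ne i$, the ratio $L_j/L_{i_0}$ is an $\ell$-th power in $K_q$. So by (\ref{eq:local}), the quotient is supported on $T_I$ and is admissible at every $i\in J$. By (\ref{eq:balance}) and (T4), $\lambda\delta$ is generic.

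By Lemma \ref{lem:functional}, the forms $\lambda$ that we have considered span the dual of $A_m$. Hence $\delta$ factors through $\psi$, and $s_{m+1}$ exists.

\smallskip\noindent\emph{Step 4: the limit.}
As $\psi$ is surjective, the $s_m$ are compatible. They define $s:\Pi'\to\Pi$ over $\cG_S$ with $\varphi=s\psi$. The classes of the $s(\gamma_i')$ span $V_1$, so $s$ is surjective. We now pull both groups back to $\cG_K$.

The open subgroups $\Gamma_2'\psi(\cG_K)$ and $\Gamma_2\varphi(\cG_K)$ are the geometrically pro-$\ell$ fundamental groups of smooth projective $K$-curves $C_1$ and $C_2$. These are twists of the Kummer covers of $\PP^1$ in (P1), and have genus at least two. They have $K$-points $t'$ and $x'$, above $t$ and $x$, which induce $\psi$ and $\varphi$. By Theorem \ref{mochizuki}, $s$ is induced on these subgroups by a morphism $\rho':C_1\to C_2$, and $\rho'(t')=x'$.

By uniqueness, $\rho'$ is equivariant for the map of deck groups $\Gamma'/\Gamma_2'\to\Gamma/\Gamma_2$. It therefore descends to $\rho:\PP^1\to\PP^1$ with $\rho(t)=x$. Over $\overline K$, the two covers depend only on $\cA$ and $\cJ$. By de Franchis' theorem, there are finitely many possibilities for $\rho$.
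\end{proof}

\section{The Rational Points of the Twists}

\begin{theorem}\label{main}
Suppose that $n\ge9$ and $k\le\max(n,2^{n/2-5})$, and let $K$ be sufficiently large. Then for almost all $t$, every point of $C_t(K)$ is the specialization of a section.
\end{theorem}
\begin{proof}
The trivial points come from constant sections. Fix $S$. Let $(u,v)$ be typical, and let $x$ be as in \ref{def:types}. We show that $x=\rho(t)$ for some $\rho$, possibly constant, in a fixed finite set of rational maps.

This suffices. If $F(\rho(t))/G(t)$ is an $\ell$-th power in $K(t)$, then all the points above $x$ come from sections. Otherwise, its value is a nonzero $\ell$-th power only for $t$ in a thin set, which has density zero \cite[Ch.~13]{Ser}. By Proposition \ref{key1}, the exceptional pairs then have upper density less than $\varepsilon$, for every $\varepsilon>0$.

Suppose that five of the $U_a$ are empty. The ratios of the corresponding $M_a$ are $S$-units times $\ell$-th powers. So $x$ lifts to one of finitely many twists of the Kummer cover branched at these five points, whose genus is at least two. By Faltings' theorem, $x$ lies in a finite set. We may therefore assume that at most four of the $U_a$ are empty.

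Call $a$ \emph{heavy} if $\#U_a>0.37\,\#T$, and \emph{light} otherwise. Let $h\le2$ be the number of heavy indices. Choose $b$ with $\#U_b$ minimal, so that $\#U_b\le\#T/9$. For light $a\ne b$, the element $M_a/M_b$ is generic, by \ref{def:types} and (T3). Its support $U_a\cup U_b$ is therefore a union of sets $T_i$. Using two values of $a$, we see that $U_a=T_{I_a}$ for some $I_a$, for every light $a$, including $b$. By (T2), at least $0.36hk$ indices $i$ lie in none of these $I_a$.

\smallskip\noindent\emph{The case $k\le n$.}
Suppose that $U_b$ is empty. A generic element cannot have a single $T_i$ as its support, so each nonempty $I_a$ has at least two elements. Then at most $h+(1-0.36h)n/2$ of the $U_a$ are nonempty. This number is less than $n-4$ for $n\ge9$, contrary to our assumption.

Thus no $U_a$ is empty, and $k\ge n-h+0.36hk$. In particular $k\ge7$. Since $k\le n$, we get $h=0$, $k=n$, and $\#I_a=1$ for all $a$. As $4<n/2$, Proposition \ref{key2} applies with $\cA=\{1,\dots,n\}$.

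\smallskip\noindent\emph{The case $n<k\le2^{n/2-5}$.}
Here $n\ge19$. Let $k_1\le\dots\le k_{n'}$ be the sizes of the nonempty $I_a$, so that $n'\ge n-6$. Put $\Sigma_r=k_1+\dots+k_r$. Suppose that for some $r\ge9$,
$$k_1+k_2+k_{r-1}+k_r<\Sigma_r/2.$$
Then Proposition \ref{key2} applies to the first $r$ indices, with $l$ and $l'$ the first two.

If there is no such $r$, then $R_r=\Sigma_r-2\Sigma_2$ satisfies $R_r\ge2R_{r-2}$ for $9\le r\le n'$. Since $R_7\ge3$ and $R_8\ge4$, we get $k>R_{n'}\ge2^{n'/2-2}\ge2^{n/2-5}$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:twist}
Suppose that $n\ge9$ and $G=F$, and let $K$ be sufficiently large. Let $Z$ be the centralizer of $\mu_\ell$ in $\mathrm{Aut}_K(C)$. Then for almost all $t$, the nontrivial points of $C_t(K)$ form one $Z$-orbit, and $\#C_t(K)=n+\#Z$.
\end{corollary}
\begin{proof}
The sections are the $\mu_\ell$-equivariant $K$-morphisms $C\to C$. The constant ones are the $n$ fixed points of $\mu_\ell$. The others are automorphisms, since the genus is at least two. Distinct sections meet in only finitely many fibres.
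\end{proof}

\begin{corollary}\label{cor:thue}
Let $F$ and $G$ be binary forms of degree $n\ge9$ with nonzero discriminants, and let $K$ be sufficiently large. Then for almost all $(u,v)$, each solution $(x_0,x_1)\in K^2$ of $F(x_0,x_1)=G(u,v)$ gives a point that lies on a line of the surface $F=G$ in $\PP^3$.
\end{corollary}
\begin{proof}
Choose a prime $\ell$ dividing $n$. A solution gives a nontrivial point of $C_t(K)$. So for almost all $t$, we have $(x_0:x_1)=\rho(t)$, where $\rho$ is induced by a nonconstant equivariant morphism from the curve $y^\ell=G$ to $C$. These curves have the same genus. Hence $\rho$ is given by a linear map $\tilde\rho$, and $F\circ\tilde\rho=cG$ for a constant $c$. The solution lies on one of the lines $(x_0,x_1)=\zeta\tilde\rho(u,v)$ with $c\zeta^n=1$.
\end{proof}

\section{The Power Residue Symbols}\label{sec:symbols}

In this section, we prove Proposition \ref{key1}. Property (T1) fails on a set of upper density $O(\sum_{q\notin S}\Nm q^{-2})$. We fix $S$ so that this is less than $\varepsilon$. Implied constants may now depend on $K$, $S$, $\ell$ and $G$.

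\begin{definition}
Let $\eta>0$ be small and fixed, and let $X\to\infty$. Put $\mu=\log\log X$ and
$$y_0=\exp((\log X)^\eta),\quad y_1=\exp((\log X)^{1-2\eta}),\quad y_2=\exp((\log X)^{1-\eta}).$$
A prime $q$ is \emph{small} if its residue characteristic is at most $y_2$, and \emph{large} otherwise. Put $\mu_0=\sum_{q\text{ small}}1/\Nm q=(1-\eta)\mu+O(1)$. We write $\lesssim$ for an inequality up to a factor $(\log X)^{O(\eta)}$.

A pair in $B(X)^2$ is \emph{ordinary} if $vL_1\cdots L_k\ne0$, if (T1) and (T2) hold, and if for every $i$,
$$\#T_i\le(1+\eta)\mu,\qquad\#\{q\in T_i:\Nm q\le y_1\}\ge(1-3\eta)\mu,\qquad\prod_{q\in T_i}\Nm q\ge X^{d/2}.$$
Each $T_i$ then contains at most $4\eta\mu$ large primes. The last condition clearly holds for almost all pairs. By the Tur\'an--Kubilius inequality and the Chebotarev density theorem, almost every pair satisfying (T1) is ordinary.
\end{definition}

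\subsection{Two analytic lemmas}

Consider a class $\delta\in K^*/K^{*\ell}$ with nonempty support, and let $R(\delta)$ be the product of the norms of the primes in its support. Call $\delta$ \emph{irregular} if
$$\sum_{q\text{ small},\ \delta\in K_q^{*\ell}}\frac1{\Nm q}>\Big(\frac1\ell+2\eta\Big)\mu.$$
The following is a standard large sieve argument, in the manner of Linnik.

\begin{lemma}\label{lem:regular}
Let $X$ be large. No irregular class has $R(\delta)\le y_0$. For $y_0\le R\le X$, at most $R^{1/2}$ irregular classes have $R(\delta)\le R$.
\end{lemma}
\begin{proof}
The classes with $R(\delta)\le R$ give $O(R^2)$ distinct nontrivial Hecke characters $\chi$, whose moduli have norm $O(R)$. By orthogonality, $\delta$ is not irregular if all nontrivial powers $\chi$ of its character satisfy
\begin{equation}\label{eq:chi}
\mathrm{Re}\sum_{\Nm q\le y_2}\chi(q)/\Nm q\le\eta\mu+O(1).
\end{equation}
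For $R=y_0$, this follows from the bound $L(\sigma,\chi)\ll\log R$ at $\sigma=1+1/\log y_2$.

Let $R\ge y_0$. For $\chi\ne\chi'$, the convexity bound gives $\sum_\fa\chi\overline{\chi'}(\fa)e^{-\Nm\fa/Y}\ll RY^{1/2}$. By duality, for $Y\ge R^8$,
$$\sum_\chi\Big|\sum_{\Nm\fa\le Y}c_\fa\chi(\fa)\Big|^2\ll Y\sum|c_\fa|^2.$$
Let $y_0\le y\le y_2$, and let $j$ be least with $y^j\ge R^8$. Apply the inequality to the $j$-th power of $\sum_{y<\Nm q\le2y}\chi(q)/\Nm q$. We find that this sum exceeds $1/\log X$ in absolute value for at most $j!\,O(\log^2X)^j$ characters. Since $j\ll\log R/(\log X)^\eta$, this number is $R^{o(1)}$.

There are $O(\log X)=R^{o(1)}$ dyadic values of $y$. So apart from $R^{o(1)}$ characters, the primes of norm greater than $y_0$ contribute $O(1)$ to (\ref{eq:chi}). The other primes contribute at most $\eta\mu+O(1)$.
\end{proof}

The large primes require the following results on nilsequences. The terminology is that of \cite{Len}. Implied constants depend on the degree and the number of variables.
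\begin{itemize}
\item[(N1)] \cite[Theorem 1.2]{LSS}. A $1$-bounded function on $[N]$ whose $U^k$-norm is at least $\varrho\in(0,1/2)$ correlates with a nilsequence of degree $k-1$ and dimension at most $\log(1/\varrho)^{O(1)}$. The complexity, the Lipschitz norm and the inverse of the correlation are at most $\exp(\log(1/\varrho)^{O(1)})$.
\item[(N2)] \cite[Theorem 4]{Len}. Let $H/\Lambda$ be an $s$-step nilmanifold of dimension $D$, and let $H_{(s)}$ be the last term of the lower central series. Let $\Psi$ be a function on $H/\Lambda$ with nonzero $H_{(s)}$-frequency $\xi$. Suppose that the complexity, the Lipschitz norm and $|\xi|$ are at most $M$, and that $\Psi(g(y)\Lambda)$ has mean at least $1/M$ in absolute value on $[N]^d$. Then, with $M'=M^{O(D^{O(1)})}$, either $N\le M'$, or there are at most $D$ horizontal characters $\eta_j$ of size at most $M'$, with $\|\eta_j\circ g\|_{C^\infty[N]}\le M'$, such that $\xi$ vanishes on $H'_{(s)}$, where $H'=\bigcap\ker\eta_j$.
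\item[(N3)] Suppose that a real polynomial $p$ is within $\epsilon$ of an integer on a proportion $\varrho<1/2$ of $B(\Delta)$, where $\Delta$ and $1/\epsilon$ exceed a suitable power of $1/\varrho$. Then there is a positive integer $w\ll\varrho^{-O(1)}$ such that the coefficients of degree $j$ of $wp$ are within $O(\varrho^{-O(1)}\epsilon\Delta^{-j})$ of integers. This is \cite[Lemma 4.5]{GT}, applied to one variable at a time.
\end{itemize}
The next lemma is a Type I estimate; compare \cite{ST}. Put $\vartheta=1/(4\ell)$. Let $\mathcal D$ be the set of ideals $\fd\neq\cO_K$ with $\Nm\fd\le X^{d(1-\vartheta)}$ that are products of at most $\mu$ distinct large primes.

\begin{lemma}\label{lem:level}
Let $h\le X^{\vartheta/2}$ be a positive integer with no prime factor greater than $y_2$. Let $P$ be the set of pairs in $B(X)^2$ in a residue class modulo $h$ on which $L_1\not\equiv0\bmod h$. For any $1$-bounded functions $\phi_2,\dots,\phi_k$ on $\cO_K$ and any fixed $E>0$,
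$$\sum_{\fd\in\mathcal D}\Big|\sum_{(u,v)\in P}\Big(1_{\fd\mid L_1}-\frac1{\Nm\fd}\Big)\prod_{i=2}^k\phi_i(L_i)\Big|\ll_{E,\eta}\frac{\#P}{(\log X)^E}.$$
\end{lemma}
\begin{proof}
Call a quantity \emph{moderate} if it is at most $\exp(\mu^{O(1)})$, and write $a\succeq b$ if $b/a$ is moderate. Suppose that the left side is $\succeq\#P$.

Put $N=X/h$. Write the elements of $P$ as $z_0+hz$, where $z$ runs over a box with sides $O(N)$, and put $\alpha_0=L_1(z_0)$. For suitable numbers $c_\fd$ of modulus $1$, the left side is $\sum_z\Phi(L_1(z))\prod\phi_i(L_i(z_0+hz))$, where
$$\Phi(\alpha)=\sum_{\fd\in\mathcal D}c_\fd\big(1_{\fd\mid\alpha_0+h\alpha}-1/\Nm\fd\big),\qquad\alpha\in B(O(N)).$$
The element $\alpha_0+h\alpha$ is nonzero and has $O(\log X)$ prime factors, so $\sup|\Phi|$ is moderate.

Reduce modulo a rational prime that is a large constant times $N$ in size. The indicator function of the box has Fourier $\ell^1$-norm $O((\log N)^{2d})$, and a linear phase in $z$ is a product of linear phases in $L_1(z)$ and $L_2(z)$. So the generalized von Neumann inequality gives $\|\Phi\|_{U^k}\succeq1$. Expansion in a base of size $O(N)$ is a linear Freiman isomorphism from $B(O(N))$ onto a dense subset of an interval. Hence (N1) gives, for some $s<k$, the following statement.

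\smallskip\noindent
$(*_s)$ \emph{There are a subset $\mathcal R$ of $B(O(N))$, which is the intersection of a box with a residue class modulo a moderate integer $w$, and a nilsequence $\phi(\alpha)=\Psi(g(\alpha)\Lambda)$, such that $|\sum_{\mathcal R}\Phi\phi|\succeq N^d$. The nilsequence has step at most $s$, degree less than $k$, dimension $\mu^{O(1)}$, and moderate complexity and Lipschitz norm.}
\smallskip

Statement $(*_0)$, in which $\phi$ is constant, is false. Indeed, each $\fd$ is prime to $hw$, so counting lattice points gives
$$\sum_{\mathcal R}\Phi\ll\sum_\fd\big(N/\Nm\fd^{1/d}\big)^{d-1}\ll N^{d-1}X^{1-\vartheta}\le N^dX^{-\vartheta/2}.$$
It remains to deduce $(*_{s-1})$ from $(*_s)$. We use the standard quantitative operations on nilsequences in \cite[Appendices A and B]{Len}, all of which have moderate cost.

By Fourier expansion along $H_{(s)}$, we may assume that $\Psi$ has a frequency $\xi$ of moderate size. If $\xi=0$, we divide by $H_{(s)}$ and are done. Let $\xi\ne0$. Expanding $\Phi$, we find a scale $\Delta$, and $\succeq\Delta^d$ ideals $\fd$ with $\Nm\fd\asymp\Delta^d$, such that
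$$\Big|\sum_{\alpha\in\mathcal R,\ \fd\mid\alpha_0+h\alpha}\phi(\alpha)\Big|\succeq(N/\Delta)^d.$$
Here either $y_2^{1/d}\ll\Delta\ll X^{1-\vartheta}$, or $\Delta=1$ and $\fd=\cO_K$. The second possibility accounts for the constant part of $\Phi$.

Each $\fd$ contains an element $\beta$ all of whose conjugates have size $\asymp\Delta$, and each $\beta$ arises $O(1)$ times. Split the sum into classes modulo $w\beta$, and then into cubes, discarding those near the boundary. We obtain $N'$, with $N'\succeq N/\Delta$ and $w\Delta N'\le N$, and points $\alpha_\beta\in\mathcal R$, such that $\phi(\alpha_\beta+w\beta y)$ has mean $\succeq1$ in absolute value on $y\in[N']^d$.

Since $N'$ is at least a positive power of $X$, the second alternative of (N2) holds. By the pigeonhole principle, the characters $\eta_j$ are the same for $\succeq\Delta^d$ values of $\beta$. For these $\beta$, each polynomial $p=\eta_j\circ g$ has the property that $p(\alpha_\beta+w\beta y)$ has moderate $C^\infty[N']$-norm.

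We claim that a moderate multiple of $p$ has moderate $C^\infty[N]$-norm. If $\Delta=1$, this is a change of variables. Otherwise, let $p_e$ be the homogeneous part of $p$ of top degree $e$. In $p(\alpha_\beta+w\beta y)$, the $e$-th power of the first coordinate of $y$ has coefficient $w^ep_e(\beta)$. So $e!\,w^ep_e(\beta)$ is within a moderate multiple of $(\Delta/N)^e$ of an integer. By (N3), there is a moderate $w'$ such that the coefficients of $w'p_e$ are within a moderate multiple of $N^{-e}$ of integers. Then $w'p_e(\alpha_\beta+w\beta y)$ has moderate $C^\infty[N']$-norm. Replacing $p$ by $w'(p-p_e)$, we obtain the claim by induction on $e$.

Consequently $g=g_1g_2g_3$, where $g_1$ is smooth, $g_2$ takes values in the normal subgroup $H'$, and $g_3$ is rational, all with moderate parameters. Partition $\mathcal R$ into a moderate number of sets of the same kind, on each of which $g_3\Lambda$ is constant and $g_1$ is nearly constant. On each set, $\phi$ is approximated by a nilsequence on $H'$ that is invariant under $H'_{(s)}$. Choosing one set and dividing by $H'_{(s)}$, we obtain $(*_{s-1})$.
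\end{proof}

\subsection{Proof of Proposition \ref{key1}}

We must show that only $o(X^{2d})$ ordinary pairs admit a non-generic $\delta$ as in (T3) or (T4). We may fix the set $J$ of indices at which $\delta$ is assumed to be admissible, the classes of the units $\epsilon_i$, and, for (T4), the set $I$.

The \emph{pattern} of an ordinary pair is $(T_1^0,\dots,T_k^0)$, where $T_i^0$ is the set of small primes in $T_i$. Let $\fm$ be the product of these primes, so that $\Nm\fm=X^{o(1)}$. The pairs with a given pattern lie in residue classes modulo $\fm^2$ of total density at most $1/\Nm\fm$. We have
\begin{equation}\label{eq:patterns}
\sum_{\text{patterns}}1/\Nm\fm\le e^{k\mu_0}\ll(\log X)^k.
\end{equation}
Let $P$ be the part of $B(X)^2$ in one of these classes. Apply the fundamental lemma of the sieve to $L_1\cdots L_k$ and the small primes not dividing $\fm$. It gives a weight $\omega=\sum_{\fe\mid L_1\cdots L_k}\lambda_\fe\ge0$, with $|\lambda_\fe|\le1$ and of level $y_2^{O(1)}$, such that $\omega\ge1$ on the pairs with the given pattern and
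\begin{equation}\label{eq:sieve}
\sum_P\omega\lesssim\#P\,(\log X)^{-k}.
\end{equation}

Given the pattern, the number of possibilities for the valuations of $\delta$ modulo $\ell$ at the small primes is at most
\begin{equation}\label{eq:entropy}
\ell^{(\#J-c)\mu},
\end{equation}
where $c>0$ does not depend on $\eta$. For (T4), this holds because $\#I<\#J$. For (T3), it is the large deviation bound for the number of nonzero coordinates of a vector over $\Fl$, since $0.49<1-1/\ell$. In each of the two cases below, we show that the number of pairs is $\lesssim X^{2d}\ell^{-c\mu}$. This is $o(X^{2d})$ when $\eta$ is small.

\smallskip\noindent\emph{Case 1: for each $i$, the valuation of $\delta$ is constant modulo $\ell$ on the large primes of $T_i$.}
Write $\delta=\delta'\prod L_i^{m_i}$ modulo $\ell$-th powers, where $\delta'$ is an $S$-unit times a product of powers of $\pi_q$ for $q\mid\fm$. Fix the $m_i$ and the class of the unit, and put $\sigma=\sum m_i$. Since $\delta$ is not generic, either $\sigma\not\equiv0\bmod\ell$, or $\delta'$ has nonempty support.

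Let $q\in T_i^0$ with $i\in J$, and put $e=\mathrm{ord}_q\delta'$. The condition at $q$ says that
$$\epsilon_i^{-1}(\delta'\pi_q^{-e})\,(L_i/\pi_q)^{-e}\,v^{\sigma+e}\quad\text{is an $\ell$-th power modulo }q.$$
As $(u,v)$ varies modulo $q^2$, the residues of $L_i/\pi_q$ and $v$ are independent and uniformly distributed units. So the condition holds for a proportion $1/\ell$ of the classes, unless $\sigma\equiv e\equiv0$. In that case it says that $\delta'/\epsilon_i\in K_q^{*\ell}$.

Fix the sizes of the $T_i^0$. With the weights $1/\Nm\fm$, a pattern is obtained by drawing that many small primes independently, each with probability $1/(\mu_0\Nm q)$, and discarding the outcomes with repetitions. Fix also the exponent of $\delta'$ attached to each draw. By (\ref{eq:patterns}), (\ref{eq:sieve}) and (\ref{eq:entropy}), it suffices to show that all the conditions hold with probability $\lesssim\ell^{-\mu\#J}$. This is clear if $\sigma\not\equiv0$.

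If $\sigma\equiv0$, draw the primes in the support of $\delta'$ first. A given class $\delta'$ occurs with probability at most $\exp(\mu^2)/R(\delta')$. By Lemma \ref{lem:regular}, the probability that some $\delta'/\epsilon_i$ is irregular is $O(\exp(\mu^2)y_0^{-1/2})$, which is negligible. If none is irregular, the conditions at the remaining draws hold independently, each with probability at most $1/\ell+O(\eta)$. There are at least $(1-3\eta)\mu\#J$ conditions in all, which gives the bound.

\smallskip\noindent\emph{Case 2: the valuation of $\delta$ is not constant on the large primes of some $T_i$, say $T_1$.}
For some $j_0$, the large primes of $T_1$ at which the valuation is $j_0$ modulo $\ell$ have a product of norm at least $X^{d/(3\ell)}$. Write
$$\delta=\delta'L_1^{j_0}\delta_1\cdots\delta_k$$
modulo $\ell$-th powers. Here $\delta'$ is as in Case 1, and $\delta_i$ is a product of powers $\pi_q^e$, with $0\le e<\ell$, over the large primes $q\in T_i$. The product $\fd$ of the primes in the support of $\delta_1$ lies in $\mathcal D$.

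Fix the pattern, $P$, $j_0$ and $\delta'$. Let $Q$ be the set of $q\in T_J$ with $\Nm q\le y_1$, so that $\#Q\ge(1-3\eta)\mu\#J$. For $\alpha$ prime to $Q$, let $\nu(\alpha)\in\Fl^Q$ be the vector of its $\ell$-th power residue symbols. The conditions at $Q$ say that
$$\nu(\delta_1)+\dots+\nu(\delta_k)=w,$$
where $w$ depends only on the fixed data. We claim that for every $w_1\in\Fl^Q$,
\begin{equation}\label{eq:spread}
\sum_{\delta_1:\ \fd\in\mathcal D,\ \nu(\delta_1)=w_1}\frac1{\Nm\fd}\lesssim\ell^{-\#Q}.
\end{equation}

To see this, group the primes of $\fd$ by their exponents, and single out one nonempty group, with product $\fa$. The sum over the other groups is at most $\prod(1+\ell/\Nm q)\lesssim1$, where $q$ runs over the large primes of norm at most $X^d$. The ideal $\fa\cO_S$ has a generator $\alpha\in B(Y)$ with $Y^d\asymp\Nm\fa\ge y_2$. Once the other groups are fixed, $\nu(\alpha)$ lies in a set of bounded size.

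The product of the primes in $Q$ has norm $y_2^{o(1)}$, and no $q$ of norm at most $y_1$ divides $\alpha$. By the upper bound sieve in each residue class, there are $O(Y^d\ell^{-\#Q}/\log y_1)$ such $\alpha$. Summing over $O(\log X)$ dyadic values of $Y$ proves (\ref{eq:spread}).

For $\alpha\ne0$ with at most $4\eta\mu$ large prime factors, let $\phi_{w'}(\alpha)$ be the number of products of powers $\pi_q^e$, over these primes and with $0\le e<\ell$, on which $\nu$ takes the value $w'$. Put $\phi_{w'}(\alpha)=0$ for all other $\alpha$. Then $\sum_{w'}\phi_{w'}\lesssim1$. The number of pairs in $P$ that we have to count is at most
$$\sum_{\delta_1}\ \sum_{w_2+\dots+w_k=w-\nu(\delta_1)}\ \sum_{(u,v)\in P}\omega\cdot1_{\fd\mid L_1}\prod_{i=2}^k\phi_{w_i}(L_i).$$

Expand $\omega$, and split the term of each $\fe$ into classes modulo $h=\Nm(\fm^2\fe)=X^{o(1)}$. On these classes $L_1\not\equiv0\bmod h$, because the primes of $T_1^0$ divide $L_1$ exactly once. Their total size is $O(\#P(\log X)^k)$. Each $\fd$ comes from at most $\ell^\mu$ elements $\delta_1$, and there are $(\log X)^{O(1)}$ choices for the $w_i$. So by Lemma \ref{lem:level}, we may replace $1_{\fd\mid L_1}$ by $1/\Nm\fd$, with an error $O(\#P(\log X)^{-E})$ for any $E$.

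By (\ref{eq:spread}) and (\ref{eq:sieve}), what remains is
$$\lesssim\ell^{-\#Q}\sum_P\omega\lesssim\ell^{-\mu\#J}\,\#P\,(\log X)^{-k}.$$
Summing over $\delta'$, $P$ and the pattern, and using (\ref{eq:patterns}) and (\ref{eq:entropy}), we obtain the bound $\lesssim X^{2d}\ell^{-c\mu}$. This completes the proof. \qed

\begin{thebibliography}{GHMS05}

\bibitem[Ani82]{Ani} D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem[BT26]{BT} M.~Barcau and G.~C.~\c Turca\c s, \emph{Quadratic fields and new points on curves}, arXiv:2612.34903.

\bibitem[BS09]{BS} N.~Bruin and M.~Stoll, \emph{Two-cover descent on hyperelliptic curves}, Math. Comp. \textbf{78} (2009), 2347--2370.

\bibitem[CHM97]{CHM} L.~Caporaso, J.~Harris and B.~Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem[Cha05]{Cha} S.~Chang, \emph{On the arithmetic of twists of superelliptic curves}, arXiv preprint, September 2005.

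\bibitem[CSS98]{CSS} J.-L.~Colliot-Th\'el\`ene, A.~Skorobogatov and P.~Swinnerton-Dyer, \emph{Hasse principle for pencils of curves of genus one whose Jacobians have rational 2-division points}, Invent. Math. \textbf{134} (1998), 579--650.

\bibitem[DLS66]{DLS} H.~Davenport, D.~J.~Lewis and A.~Schinzel, \emph{Quadratic Diophantine equations with a parameter}, Acta Arith. \textbf{11} (1966), 353--358.

\bibitem[DGH21]{DGH} V.~Dimitrov, Z.~Gao and P.~Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. \textbf{194} (2021), 237--298.

\bibitem[EE07]{EE} P.~Etingof and C.-H.~Eu, \emph{Koszulity and the Hilbert series of preprojective algebras}, Math. Res. Lett. \textbf{14} (2007), 589--596.

\bibitem[Fal83]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GHMS05]{GHMS} T.~Graber, J.~Harris, B.~Mazur and J.~Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 671--692.

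\bibitem[Gra07]{Gra} A.~Granville, \emph{Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. (2007), rnm027.

\bibitem[GT12]{GT} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[HB94]{HB94} D.~R.~Heath-Brown, \emph{The size of Selmer groups for the congruent number problem II}, Invent. Math. \textbf{118} (1994), 331--370.

\bibitem[HB02]{HB02} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem[Lab06]{Lab} J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\mathbb Q$}, J. reine angew. Math. \textbf{596} (2006), 155--182.

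\bibitem[Len23]{Len} J.~Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.

\bibitem[LSS24]{LSS} J.~Leng, A.~Sah and M.~Sawhney, \emph{Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm}, arXiv:2402.17994.

\bibitem[Moc99]{Moc} S.~Mochizuki, \emph{The local pro-$p$ anabelian geometry of curves}, Invent. Math. \textbf{138} (1999), 319--423.

\bibitem[Ser97]{Ser} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

\bibitem[ST20]{ST} X.~Shao and J.~Ter\"av\"ainen, \emph{The Bombieri--Vinogradov theorem for nilsequences}, arXiv:2006.05954.

\bibitem[Sil93]{Sil} J.~Silverman, \emph{A uniform bound for rational points on twists of a given curve}, J. London Math. Soc. (2) \textbf{47} (1993), 385--394.

\end{thebibliography}

\end{document}
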